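\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\qsch}{\widetilde{\mathfrak S}}
\newcommand{\qelem}{\widetilde{E}}
\newcommand{\tom}[1]{\overset{#1}{\rightsquigarrow}}
\newcommand{\fx}{\mathrm{fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bv}[1]{\langle #1\rangle}

\title{A short proof of the triple quantum Pieri formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Samuel's triple quantum Pieri formula, which expands $\qsch_u(x;y)\qelem_{p,k}(x;z)$, a quantum double Schubert polynomial times a quantum factorial elementary polynomial, over chains in the quantum Bruhat graph. The sum over chains, viewed as an operator, commutes with the divided differences in $y$ and with a cyclic shift, and an operator with these symmetries is determined by its value at the identity permutation. The proof starts from the definition of the polynomials. It uses no Monk or Chevalley formula, no earlier Pieri rule, and no geometry.
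\end{abstract}
\maketitle

\section{Introduction}

Write $\qsch_w(x;y)$, $w\in S_\infty$, for the quantum double Schubert polynomials \cite{KM1}, the polynomial representatives of the Schubert basis in the equivariant quantum cohomology of the flag variety \cite{AC,LS2}. Samuel \cite{S2} studies products of two such polynomials in which the second factor has its own alphabet $z$. His main theorem is the \emph{triple quantum Pieri formula}
$$\qsch_u(x;y)\,\qsch_{s_1\cdots s_k}(x;z)=\sum_{u\tom{k}w}q_k(u,w)\prod_{c\in\fx_k(u,w)}(y_c-z_1)\,\qsch_w(x;y),$$
together with its extension to $\qsch_{s_{k-p+1}\cdots s_k}(x;z)$ for $p\leq k$. The sum runs over certain chains in the quantum Bruhat graph, recalled in Section \ref{section:pieri}.

We give a simpler proof of this theorem, for all $u$, $k$ and $p$ (Theorems \ref{theorem:pieri} and \ref{theorem:general}). We take the right-hand side as the definition of an operator $P_k$ on a free module with basis $S_n$, and proceed in three steps.
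\begin{enumerate}
\item \emph{Invariance} (Proposition \ref{prop:invariance}). The operator $P_k$ commutes with the divided differences in $y$ and with the cyclic shift of values. The reason for the first is a count: the places where a transposition can be inserted into a chain correspond bijectively to the values outside $\fx_k(u,w)$.
\item \emph{Rigidity} (Lemma \ref{lemma:rigidity}). An operator with these symmetries is zero as soon as it kills the identity permutation.
\item \emph{Identification} (Propositions \ref{prop:recurrence} and \ref{prop:evaluation}). By rigidity, relations among the $P_k$ need only be checked at the identity, where they have very few terms. This identifies $P_k$ with multiplication by $\qsch_{s_1\cdots s_k}(x;z)$.
\end{enumerate}
The only facts about the $\qsch_w(x;y)$ that the proof imports are that they are stable and form a basis. The equivariant quantum Monk formula comes out as the case $p=1$.

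The formula contains the rules of Sottile \cite{So} ($q=y=z=0$), of Ciocan-Fontanine and Postnikov \cite{CF,P1} ($y=z=0$), and of \cite{S1} ($q=0$). Every earlier derivation of it known to us begins with another multiplication rule. The proof in \cite[Section~6]{S2} begins with Mihalcea's Chevalley formula \cite{M} and inducts on $k$, which requires an analysis of all the ways in which a transposition can split or merge the cycles of a chain. Such an induction had been carried out in the Fomin--Kirillov algebra \cite{FK} by Postnikov \cite{P1}, and equivariantly by Kirillov and Maeno \cite{KM2}. The latter is the closest earlier work. Theorems 4.1 and 4.2 of \cite{KM2}, at $t=0$, give the formulas of our Propositions \ref{prop:recurrence} and \ref{prop:evaluation}, hence an equivalent form of the Pieri formula, and we use the same module and operators. Their proofs rest on the quadratic relations among the quantum Bruhat operators, on Postnikov's cancellations and cyclic relation, and on the quantum Monk formula. We need none of these, because our inductive step is checked on a single permutation.

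The other derivations assume a Pieri rule. Huang and Li \cite{HL} reduce the case $z=y$ to the classical equivariant rule. In the more general setting of quantum $K$-theory, Fan, Guo, Li and Xiong \cite{FGLX} combine a classical rule with the Seidel action, while Naito, Nguyen and Sagaki \cite{NNS} and Samuel \cite{S3} lift the non-equivariant quantum rule of Naito and Sagaki. The lifting in \cite{S3} has ingredients related to ours, namely a recurrence in the $y$-variables, cyclic rotation and a rigidity lemma, but it takes the whole rule at $y=0$ as its initial condition.

The symmetries themselves are known. The cyclic shift is Postnikov's \cite{P2}; see \cite{CMP} for its equivariant form. The divided differences are the left operators of equivariant Schubert calculus \cite{MNS}. Together they are a form of Peterson's affine nil-Hecke action (see \cite{LS1}), which for Grassmannians was tied to integrable lattice models by Gorbounov and Korff \cite{GK}. Lemma \ref{lemma:edge}(ii) and the connectivity used in Lemma \ref{lemma:rigidity} are type A versions of the diamond and connectivity lemmas of \cite{LNSSS}. We prove what we need of all this. Our contribution is the direct proof that the sum over chains is invariant, and the observation that this suffices.

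Section \ref{section:definitions} fixes notation, and Section \ref{section:pieri} states the formula for $p=k$. We prove it in Section \ref{section:proof} and deduce the case of general $p$ in Section \ref{section:general}.

\section{Quantum double Schubert polynomials}\label{section:definitions}

Let $x,y,z,q$ be infinite sequences of variables and let $\zeta$ be one more variable. For $a\leq b$ put $q_{ab}=q_a\cdots q_{b-1}$, so that $q_{aa}=1$. Permutations are written in one-line notation: $vt_{ab}$ is $v$ with the entries in positions $a,b$ exchanged, and $s_iv$ is $v$ with the values $i,i+1$ exchanged. Thus $s_iv<v$ exactly when $i+1$ precedes $i$ in $v$. Permutations act on polynomials by $w(y_j)=y_{w(j)}$, fixing the other variables. Put
$$\delta_if=\frac{f-s_if}{y_{i+1}-y_i},\qquad\text{so that}\qquad\delta_i(fg)=\delta_i(f)\,g+s_i(f)\,\delta_i(g).$$
This is the negative of the usual divided difference.

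Define $Q_k=Q_k(x;\zeta)$ by
\begin{equation}\label{eq:Q}
Q_0=1,\qquad Q_1=x_1-\zeta,\qquad Q_k=(x_k-\zeta)Q_{k-1}+q_{k-1}Q_{k-2}.
\end{equation}
It is the tridiagonal determinant $\Delta_k(-\zeta\mid x_1,\ldots,x_k)$ of \cite{KM1,S2}. With $w_0$ the longest element of $S_n$, the polynomials $\qsch_w=\qsch_w(x;y)$, $w\in S_n$, are defined by
\begin{equation}\label{eq:def}
\qsch_{w_0}=\prod_{k=1}^{n-1}Q_k(x;y_{n-k}),\qquad \qsch_{s_iw}=\delta_i\qsch_w\quad\text{if }s_iw<w.
\end{equation}
They are unchanged under the inclusion $S_n\subset S_{n+1}$, and as $w$ runs over $S_\infty$ they form a $\mathbb Z[q,y]$-basis of $\mathbb Z[q,y][x]$ \cite{AC,LS2}. (Both facts are inherited from the ordinary double Schubert polynomials through the quantization map of \cite{FGP}, which is a $\mathbb Z[q,y]$-linear bijection.)

For $0\leq p\leq k$ let $c[p,k]=s_{k-p+1}\cdots s_k$ and $\qelem_{p,k}(x;z)=\qsch_{c[p,k]}(x;z)$. We abbreviate $c[k,k]=(2,3,\ldots,k+1,1)$ to $c_k$, with $c_0=\id$.

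\section{The quantum Pieri formula}\label{section:pieri}

\begin{definition}[Covers, $k$-words, $\tom{k}$, $q_k(u,w)$, $\fx_k(u,w)$]\label{def:pieri}
Let $a<b$. The transposition $t_{ab}$ is a \emph{cover} of $v$ if $\ell(vt_{ab})-\ell(v)$ equals $1$ or $1-2(b-a)$. Its \emph{weight} is $1$ in the first case and $q_{ab}$ in the second.

A \emph{$k$-word} is a possibly empty sequence of letters $C=(a_1,b_1)\cdots(a_r,b_r)$ in which $a_1,\ldots,a_r$ are distinct elements of $\{1,\ldots,k\}$ and $b_1\geq\cdots\geq b_r>k$. Its set of \emph{unused positions} is $A_C=\{1,\ldots,k\}\setminus\{a_1,\ldots,a_r\}$. We write $u\tom{k}w$ if $w=ut_{a_1b_1}\cdots t_{a_rb_r}$ for a $k$-word $C$ such that each $t_{a_jb_j}$ is a cover of $ut_{a_1b_1}\cdots t_{a_{j-1}b_{j-1}}$. In that case $q_k(u,w)$ is the product of the weights of these covers, and
$$\fx_k(u,w)=\{u(a): a\leq k,\ u(a)=w(a)\},\qquad n_k(u,w)=k-|\fx_k(u,w)|.$$
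\end{definition}

The letters of $C$ with a given second index $b$ are consecutive, and we call them the \emph{$b$-block}. A block $(e_1,b)\cdots(e_m,b)$ multiplies to the cycle $b\mapsto e_m\mapsto\cdots\mapsto e_1\mapsto b$, and different blocks give disjoint cycles. Hence $u^{-1}w$ determines $C$. In particular $q_k(u,w)$ is well defined, $\fx_k(u,w)=u(A_C)$, and all $b_j\leq n$ when $u,w\in S_n$.

\begin{theorem}[{The Pieri formula, \cite[Theorem~3.4]{S2}}]\label{theorem:pieri}
For every $u\in S_\infty$ and $k\geq1$,
$$\qsch_u(x;y)\,\qelem_{k,k}(x;z)=\sum_{u\tom{k}w}q_k(u,w)\prod_{c\in\fx_k(u,w)}(y_c-z_1)\,\qsch_w(x;y).$$
\end{theorem}

\section{Proof of the Pieri formula}\label{section:proof}

Fix $n\geq2$. Let $\Lambda=\mathbb Z[q_1,\ldots,q_{n-1},y_1,\ldots,y_n,\zeta]$, and let $V$ be the free $\Lambda$-module with basis $\bv u$, $u\in S_n$.

\subsection{Covers and the Pieri operator}

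Counting inversions gives $\ell(vt_{ab})-\ell(v)=\pm(1+2m)$, where the sign is that of $v(b)-v(a)$, and $m$ is the number of values among $v(a+1),\ldots,v(b-1)$ lying between $v(a)$ and $v(b)$. So a cover of weight $1$ means $v(a)<v(b)$ and $m=0$, and a cover of weight $q_{ab}$ means $v(a)>v(b)$ and $m=b-a-1$. If $1,\ldots,n$ are placed clockwise on a circle, the two cases become one.
\begin{itemize}
\item[(A)] $t_{ab}$ is a cover of $v$ if and only if none of $v(a+1),\ldots,v(b-1)$ lies on the clockwise arc from $v(a)$ to $v(b)$.
\end{itemize}
We mostly use the following consequence.
\begin{itemize}
\item[(B)] $t_{ab}$ is not a cover of $v$ if $v(a)+1$ or $v(b)-1$ is among $v(a+1),\ldots,v(b-1)$.
\end{itemize}

\begin{definition}[$T_{ab}$, $f_F$, $P_k(\zeta)$]
For $1\leq a<b\leq n$ let $T_{ab}$ be the $\Lambda$-linear operator that sends $\bv v$ to $\bv{vt_{ab}}$ times the weight of $t_{ab}$ if $t_{ab}$ is a cover of $v$, and to $0$ otherwise. For a $k$-word $C$ put $T_C=T_{a_rb_r}\cdots T_{a_1b_1}$, and for a set $F$ put $f_F=\prod_{c\in F}(y_c-\zeta)$. For $0\leq k<n$ the \emph{Pieri operator} $P_k=P_k(\zeta)$ is the $\Lambda$-linear operator with
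$$P_k\bv u=\sum_Cf_{u(A_C)}\,T_C\bv u,$$
where $C$ runs over all $k$-words whose second indices are at most $n$. Thus $P_0=1$. We write $P_k(y_m)$ for the result of substituting $\zeta=y_m$ in the matrix of $P_k$.
\end{definition}

By the remarks after Definition \ref{def:pieri},
\begin{equation}\label{eq:Pchains}
P_k\bv u=\sum_{w\in S_n,\ u\tom{k}w}q_k(u,w)\,f_{\fx_k(u,w)}\bv w.
\end{equation}

\begin{lemma}[Increasing runs]\label{lemma:run}
Let $0\leq k<n$, and suppose $u\in S_n$ begins with $m,m+1,\ldots,m+k$. Then $P_k(y_m)\bv u=\bv{uc_k}$.
\end{lemma}
\begin{proof}
We may assume $k\geq1$. Let $C$ give a nonzero term. It uses the position $1$, since otherwise $f_{u(A_C)}$ vanishes at $\zeta=y_m$. By (B), a position $a<k$ can be used only after $a+1$ has been. So the first indices of $C$ are $k,k-1,\ldots,1$, in this order. By (B) again the first letter is $(k,k+1)$, and therefore all second indices equal $k+1$. In this word the letter $(a,k+1)$ exchanges $u(a)$ with $u(a)+1$, so it is a cover of weight $1$. The resulting permutation begins with $m+1,\ldots,m+k,m$ and equals $uc_k$.
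\end{proof}

\subsection{Invariance}

\begin{definition}[$N_i$, $D_i$, $\Omega$, invariant operators]
For $1\leq i<n$ let $N_i$ be the $\Lambda$-linear operator with $N_i\bv u=\bv{s_iu}$ if $s_iu<u$, and $N_i\bv u=0$ otherwise. Let $\rho\in S_n$ be the cycle $j\mapsto j+1\pmod n$. Define additive maps $D_i,\Omega\colon V\to V$ by
$$D_i(f\bv u)=\delta_i(f)\bv u+s_i(f)N_i\bv u,\qquad \Omega(f\bv u)=\rho(f)\,q_{u^{-1}(n),n}\bv{\rho u}\qquad(f\in\Lambda).$$
A $\Lambda$-linear operator on $V$ is \emph{invariant} if it commutes with $\Omega,D_1,\ldots,D_{n-1}$.
\end{definition}

For all $f\in\Lambda$ and $\xi\in V$ we have
\begin{equation}\label{eq:leibniz}
D_i(f\xi)=\delta_i(f)\,\xi+s_i(f)\,D_i\xi,\qquad\Omega(f\xi)=\rho(f)\,\Omega\xi,
\end{equation}
so invariance can be tested on the basis vectors. The invariant operators form a $\mathbb Z[q,\zeta]$-algebra. Since $D_i$ and $\Omega$ preserve the grading by powers of $\zeta$, the coefficient of $\zeta^j$ in an invariant operator is invariant.

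\begin{lemma}[A single cover]\label{lemma:edge}
Let $1\leq a<b\leq n$.
\begin{enumerate}
\item[(i)] $\Omega T_{ab}=T_{ab}\Omega$.
\item[(ii)] Fix $1\leq i<n$, and put $h(i,i+1)=1$, $h(i+1,i)=-1$, and $h(c,d)=0$ for all other pairs. Then
$$(N_iT_{ab}-T_{ab}N_i)\bv v=h\big(v(a),v(b)\big)\bv v\qquad(v\in S_n).$$
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By (A), $t_{ab}$ is a cover of $v$ if and only if it is a cover of $\rho v$. Assume that it is; we compare the coefficients of $\bv{\rho vt_{ab}}$ in $\Omega T_{ab}\bv v$ and $T_{ab}\Omega\bv v$. If $n\notin\{v(a),v(b)\}$ they agree, because $\rho$ does not change the weight and $t_{ab}$ does not move the value $n$. If $v(a)=n$ they are $q_{ab}q_{bn}$ and $q_{an}$. If $v(b)=n$ they are $q_{an}$ and $q_{bn}q_{ab}$.

(ii) Write $\{v,s_iv\}=\{v^-,v^+\}$, where $i$ precedes $i+1$ in $v^-$. Then $N_i\bv{v^+}=\bv{v^-}$ and $N_i\bv{v^-}=0$.

If $\{v(a),v(b)\}=\{i,i+1\}$, then $T_{ab}\bv{v^-}=\bv{v^+}$ and $T_{ab}\bv{v^+}\in\Lambda\bv{v^-}$, which gives the formula.

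Suppose that one of $i,i+1$ is in position $a$ or $b$ and the other is in a position strictly between them. Then $v^-(a)=i$ or $v^-(b)=i+1$, so $T_{ab}\bv{v^-}=0$ by (B). Moreover $i$ precedes $i+1$ in $v^+t_{ab}$, so $N_iT_{ab}\bv{v^+}=0$. Hence $N_iT_{ab}$ and $T_{ab}N_i$ both kill $\bv{v^\pm}$.

In all other cases $i$ and $i+1$ occur in the same order in $v$ as in $vt_{ab}$. Also $s_i$ preserves every comparison of $v(a)$ or $v(b)$ with another of the values $v(a),\ldots,v(b)$, so $t_{ab}$ is a cover of $v$ if and only if it is a cover of $s_iv$, with the same weight. Hence $N_iT_{ab}\bv v=T_{ab}N_i\bv v$.
\end{proof}

\begin{proposition}[Invariance]\label{prop:invariance}
The operator $P_k$ is invariant for $0\leq k<n$.
\end{proposition}
\begin{proof}
It commutes with $\Omega$ by Lemma \ref{lemma:edge}(i), since $\rho(f_F)=f_{\rho(F)}$. Now fix $i$ and $u$. The vectors $T_C\bv u$ do not involve $y$, and $s_i(f_F)=f_{s_i(F)}$, so
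\begin{equation}\label{eq:commutator}
(D_iP_k-P_kD_i)\bv u=\sum_C\delta_i\big(f_{u(A_C)}\big)\,T_C\bv u+\sum_Cs_i\big(f_{u(A_C)}\big)\,(N_iT_C-T_CN_i)\bv u.
\end{equation}
Move $N_i$ through $T_C$ one factor at a time. By Lemma \ref{lemma:edge}(ii), $(N_iT_C-T_CN_i)\bv u$ is the sum, over the letters $(a,b)$ of $C$, of
$$h\big(u(a),d\big)\,T_{C'}\bv u.$$
Here $C'$ is $C$ with that letter deleted, and $d$ is the value in position $b$ once the earlier transpositions of $C$ have been applied to $u$. (The position $a$ still holds $u(a)$ at that moment.)

We collect the terms belonging to a given $k$-word $C'$. Put $F=u(A_{C'})$. To recover $C$ and its deleted letter, we choose $a\in A_{C'}$ and, independently, an index $b$ with $k<b\leq n$ together with one of the $m+1$ places in the $b$-block $(e_1,b)\cdots(e_m,b)$ of $C'$, where $m=0$ is allowed. The values of $d$ at these places are
$$u(b),\ u(e_1),\ \ldots,\ u(e_m).$$
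As $b$ varies, these lists contain each element of $\{1,\ldots,n\}\setminus F$ exactly once. So \eqref{eq:commutator} is the sum over $C'$ of $T_{C'}\bv u$ times
$$\delta_i(f_F)+\sum_{c\in F,\ d\notin F}h(c,d)\,s_i\big(f_{F\setminus\{c\}}\big).$$
If $F$ contains both or neither of $i,i+1$, every term here is zero. Otherwise write $\{i,i+1\}=\{c,d\}$ with $c\in F$. Then $f_{F\setminus\{c\}}$ is fixed by $s_i$ and $\delta_i(y_c-\zeta)=-h(c,d)$, so the expression is again zero.
\end{proof}

\begin{example}
For $n=3$ and $k=2$,
$$P_2\bv{132}=(y_1-\zeta)(y_3-\zeta)\bv{132}+(y_3-\zeta)\bv{231}+q_2(y_1-\zeta)\bv{123}+q_2\bv{213}.$$
Under $D_1$ the first two terms cancel, as do the last two, in agreement with $D_1\bv{132}=0$. Applying $D_2$ gives $(y_1-\zeta)(y_2-\zeta)\bv{123}+(y_1-\zeta)\bv{132}+\bv{231}=P_2\bv{123}$.
\end{example}

\subsection{Rigidity}

\begin{lemma}[Rigidity]\label{lemma:rigidity}
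An invariant operator $R$ is zero if either of the following holds:
\begin{enumerate}
\item[(i)] $R\bv\id=0$;
\item[(ii)] $R\bv\id$ has degree less than $n$ in $\zeta$ and vanishes at $\zeta=y_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $Z=\{u:R\bv u\neq0\}$ is nonempty; we show that $\id\in Z$. Let $u\in Z$. Then $\rho u\in Z$, because $\Omega$ is injective and commutes with $R$. If $s_iu>u$ then also $s_iu\in Z$, because $R\bv u=D_iR\bv{s_iu}$. Encode $u$ by the sequence $u^{-1}(1),\ldots,u^{-1}(n)$. Then, without leaving $Z$, we may shift the sequence cyclically, and we may move an entry to the left past a smaller neighbor.

After a shift the sequence begins with $1$. If it begins with $1,2,\ldots,m,c$ where $c>m+1$, move $c$ to the front and then shift it to the end. This keeps the prefix $1,\ldots,m$ and brings $m+1$ one step closer to it. Repeating, we reach $1,2,\ldots,n$.

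(ii) Write $R\bv\id=\xi(\zeta)=\sum_j\zeta^j\xi_j$ with $\xi_j$ free of $\zeta$. Since $D_i\bv\id=0$, we have $D_i\xi_j=0$ for all $i$ and $j$. By \eqref{eq:leibniz},
$$D_i\big(\xi(y_i)\big)=\frac{\xi(y_i)-\xi(y_{i+1})}{y_{i+1}-y_i},$$
so $\xi(y_i)=0$ implies $\xi(y_{i+1})=0$. Thus $\xi$ has the $n$ roots $y_1,\ldots,y_n$. Hence $\xi=0$, and (i) applies.
\end{proof}

\subsection{Conclusion of the proof}

For $1\leq k<n$ let $M_k$ be the coefficient of $(-\zeta)^{k-1}$ in $P_k$, and put $X_k=M_k-M_{k-1}$, with $M_0=0$. These operators are invariant by Proposition \ref{prop:invariance}. Only words with at most one letter contribute to $M_k$, so
$$M_k\bv u=\sum_{a\leq k}y_{u(a)}\bv u+\sum_{a\leq k<b}T_{ab}\bv u,\qquad X_k\bv u=y_{u(k)}\bv u+\sum_{b>k}T_{kb}\bv u-\sum_{a<k}T_{ak}\bv u.$$

\begin{proposition}\label{prop:recurrence}
The operators $X_1,\ldots,X_{n-1}$ commute, and $P_k(\zeta)=Q_k(X;\zeta)$ for $0\leq k<n$.
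\end{proposition}
\begin{proof}
Put $M'_k=M_k-(y_1+\cdots+y_k)$. By (B), the covers of $\id$ are the adjacent transpositions, so $M'_k\bv\id=\bv{s_k}$. The covers of $s_k$ are the adjacent transpositions together with $t_{k-1,k+1}$ and $t_{k,k+2}$ (when these lie in $S_n$), all others being excluded by (B). The last two lead to $s_{k-1}s_k$ and $s_{k+1}s_k$. Hence, for $j\neq k$,
$$M'_jM'_k\bv\id=\sum_{w\in\{s_js_k,\,s_ks_j\}}\bv w,$$
which is symmetric in $j$ and $k$. So the invariant operator $M_jM_k-M_kM_j=M'_jM'_k-M'_kM'_j$ kills $\bv\id$, and it is zero by Lemma \ref{lemma:rigidity}(i). Therefore the $X_k$ commute.

We have $P_0=1$ and $P_1=X_1-\zeta$. In view of \eqref{eq:Q}, it remains to show that the invariant operator
$$R=P_k-(X_k-\zeta)P_{k-1}-q_{k-1}P_{k-2}$$
is zero for $2\leq k<n$. By (B), the only covers of $c_{k-1}=(2,\ldots,k,1,k+1,\ldots,n)$ that move the position $k$ are $t_{k,k+1}$ and $t_{k-1,k}$. Thus
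$$(X_k-y_1)\bv{c_{k-1}}=\bv{c_k}-q_{k-1}\bv{c_{k-2}}.$$
Since $P_j(y_1)\bv\id=\bv{c_j}$ by Lemma \ref{lemma:run}, this says that $R\bv\id$ vanishes at $\zeta=y_1$. Its degree in $\zeta$ is at most $k<n$, so $R=0$ by Lemma \ref{lemma:rigidity}(ii).
\end{proof}

Because the $X_k$ commute, we can define a $\Lambda$-linear map
$$\Phi\colon\Lambda[x_1,\ldots,x_{n-1}]\to V,\qquad\Phi(g)=g(X_1,\ldots,X_{n-1})\bv\id,$$
and Proposition \ref{prop:recurrence} gives $\Phi(Q_k\,g)=P_k\Phi(g)$.

\begin{proposition}\label{prop:evaluation}
We have $\Phi(\qsch_w)=\bv w$ for all $w\in S_n$.
\end{proposition}
\begin{proof}
Let $u_k=(n-k,\ldots,n-1,n,\,n-k-1,\ldots,2,1)$, so that $u_{n-1}=\id$ and $u_0=w_0$. Lemma \ref{lemma:run} gives $P_k(y_{n-k})\bv{u_k}=\bv{u_{k-1}}$ for $1\leq k<n$, whence
$$\Phi(\qsch_{w_0})=P_1(y_{n-1})\cdots P_{n-1}(y_1)\bv\id=\bv{w_0}.$$
If $g$ is a monomial in $x$, then $g(X)$ is invariant, so $D_i\Phi(g)=g(X)D_i\bv\id=0$. By \eqref{eq:leibniz} it follows that $D_i\Phi(fg)=\delta_i(f)\Phi(g)$ for $f\in\Lambda$, that is, $D_i\Phi=\Phi\delta_i$. As $D_i\bv w=\bv{s_iw}$ when $s_iw<w$, the claim follows from \eqref{eq:def} by downward induction on $\ell(w)$.
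\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:pieri}]
Expand $Q_k(x;\zeta)\,\qsch_u=\sum_wg_w\qsch_w$, a finite sum with $g_w\in\mathbb Z[q,y,\zeta]$. For all sufficiently large $n$ this is an identity in $\Lambda[x_1,\ldots,x_{n-1}]$ that involves only permutations in $S_n$. Applying $\Phi$ gives
$$P_k\bv u=\sum_wg_w\bv w.$$
Compare this with \eqref{eq:Pchains}. Since any given $w$ lies in $S_n$ for large $n$, we obtain
\begin{equation}\label{eq:final}
Q_k(x;\zeta)\,\qsch_u=\sum_{u\tom{k}w}q_k(u,w)\,f_{\fx_k(u,w)}\,\qsch_w.
\end{equation}
For $u=\id$ and $\zeta=y_1$ this reads $Q_k(x;y_1)=\qsch_{c_k}(x;y)$, by Lemma \ref{lemma:run}. Hence $\qelem_{k,k}(x;z)=Q_k(x;z_1)$, and the theorem is \eqref{eq:final} at $\zeta=z_1$.
\end{proof}

\section{The general-degree Pieri formula}\label{section:general}

Let $E_{p,k}(x;z)$ be the specialization of $\qelem_{p,k}(x;z)$ at $q=0$, with $E_{p,k}=0$ for $p<0$. This is the factorial elementary symmetric polynomial in $x_1,\ldots,x_k$. For a set $F$ of size $k$ we write $E_{p,k}(y_F;z)$ for its value at the variables $y_c$, $c\in F$. As in \cite{NNS,S3}, the lower degrees follow from the top degree by divided differences.

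\begin{theorem}[{General degree, \cite[Theorem~8.1]{S2}}]\label{theorem:general}
For every $u\in S_\infty$ and $0\leq p\leq k$,
$$\qsch_u(x;y)\,\qelem_{p,k}(x;z)=\sum_{\substack{u\tom{k}w\\ n_k(u,w)\leq p}}q_k(u,w)\,E_{p-n_k(u,w),\,k-n_k(u,w)}\big(y_{\fx_k(u,w)};z\big)\,\qsch_w(x;y).$$
\end{theorem}
\begin{proof}
The case $k=0$ is trivial. Put $r=k-p$ and $\nabla=\delta^z_r\cdots\delta^z_1$, where $\delta_i^z$ is $\delta_i$ acting on $z$ instead of $y$. Removing $s_1,\ldots,s_r$ in turn from the left of $s_1\cdots s_m$, we get from \eqref{eq:def} that $\nabla\qelem_{m,m}(x;z)=\qelem_{m-r,m}(x;z)$ for $m\geq r$. At $q=0$ this becomes
$$\nabla\prod_{j=1}^m(x_j-z_1)=E_{m-r,m}(x;z),$$
which also holds for $0\leq m<r$, since the left side then vanishes by degree. Now apply $\nabla$ to Theorem \ref{theorem:pieri}, using the first identity with $m=k$ on the left and the second with $m=k-n_k(u,w)$ on the right.
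\end{proof}

\begin{remark}[Positivity]
The positivity of the Pieri coefficients is read off as in \cite[Corollary~3.5]{S2}. If $F=\{d_1<\cdots<d_m\}$, the standard formula for factorial elementary polynomials \cite{MS} is
$$E_{p,m}(y_F;z)=\sum_{1\leq i_1<\cdots<i_p\leq m}\ \prod_{j=1}^p\big(y_{d_{i_j}}-z_{i_j-j+1}\big).$$
This is a sum of products of differences $y_a-z_b$, each with $a\geq b$. At $z=y$ it is therefore a polynomial in the $y_{l+1}-y_l$ with nonnegative integer coefficients.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} D. Anderson and L. Chen, \emph{Equivariant quantum Schubert polynomials}, Adv. Math. 254 (2014), 300--330.

\bibitem{CMP} P.-E. Chaput, L. Manivel and N. Perrin, \emph{Affine symmetries of the equivariant quantum cohomology ring of rational homogeneous spaces}, Math. Res. Lett. 16 (2009), 7--21.

\bibitem{CF} I. Ciocan-Fontanine, \emph{On quantum cohomology rings of partial flag varieties}, Duke Math. J. 98 (1999), 485--524.

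\bibitem{FGLX} N. J. Y. Fan, P. L. Guo, C. Li and R. Xiong, \emph{Schubert calculus in the eye of the storm}, arXiv:2611.25956.

\bibitem{FGP} S. Fomin, S. Gelfand and A. Postnikov, \emph{Quantum Schubert polynomials}, J. Amer. Math. Soc. 10 (1997), 565--596.

\bibitem{FK} S. Fomin and A. N. Kirillov, \emph{Quadratic algebras, Dunkl elements, and Schubert calculus}, in: Advances in Geometry, Progr. Math. 172, Birkh\"auser, 1999, 147--182.

\bibitem{GK} V. Gorbounov and C. Korff, \emph{Equivariant quantum cohomology and Yang--Baxter algebras}, arXiv:1402.2907.

\bibitem{HL} Y. Huang and C. Li, \emph{On equivariant quantum Schubert calculus for $G/P$}, J. Algebra 441 (2015), 21--56.

\bibitem{KM1} A. N. Kirillov and T. Maeno, \emph{Quantum double Schubert polynomials, quantum Schubert polynomials and Vafa--Intriligator formula}, Discrete Math. 217 (2000), 191--223.

\bibitem{KM2} A. N. Kirillov and T. Maeno, \emph{Extended quadratic algebra and a model of the equivariant cohomology ring of flag varieties}, arXiv:0712.2580.

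\bibitem{LS1} T. Lam and M. Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. 204 (2010), 49--90.

\bibitem{LS2} T. Lam and M. Shimozono, \emph{Quantum double Schubert polynomials represent Schubert classes}, Proc. Amer. Math. Soc. 142 (2014), 835--850.

\bibitem{LNSSS} C. Lenart, S. Naito, D. Sagaki, A. Schilling and M. Shimozono, \emph{A uniform model for Kirillov--Reshetikhin crystals I: Lifting the parabolic quantum Bruhat graph}, arXiv:1211.2042.

\bibitem{M} L. C. Mihalcea, \emph{On equivariant quantum cohomology of homogeneous spaces: Chevalley formulae and algorithms}, Duke Math. J. 140 (2007), 321--350.

\bibitem{MNS} L. C. Mihalcea, H. Naruse and C. Su, \emph{Left Demazure--Lusztig operators on equivariant (quantum) cohomology and K theory}, arXiv:2008.12670.

\bibitem{MS} A. Molev and B. Sagan, \emph{A Littlewood--Richardson rule for factorial Schur functions}, Trans. Amer. Math. Soc. 351 (1999), 4429--4443.

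\bibitem{NNS} S. Naito, D.-K. Nguyen and D. Sagaki, \emph{Pieri formula for the torus-equivariant quantum $K$-theory of flag manifolds of type $A$}, arXiv:2611.29505.

\bibitem{P1} A. Postnikov, \emph{On a quantum version of Pieri's formula}, in: Advances in Geometry, Progr. Math. 172, Birkh\"auser, 1999, 371--383.

\bibitem{P2} A. Postnikov, \emph{Symmetries of Gromov--Witten invariants}, arXiv:math/0009174.

\bibitem{S1} M. J. Samuel, \emph{A Molev--Sagan type formula for double Schubert polynomials}, J. Pure Appl. Algebra 228 (2024), 107636.

\bibitem{S2} M. J. Samuel, \emph{Triple quantum Schubert calculus}, with an appendix by T. Xiao and Y. Yue, arXiv:2610.31533.

\bibitem{S3} M. J. Samuel, \emph{Triple quantum $K$-theoretic Schubert calculus}, arXiv:2612.01878.

\bibitem{So} F. Sottile, \emph{Pieri's rule for flag manifolds and Schubert polynomials}, Ann. Inst. Fourier 46 (1996), 89--110.

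\end{thebibliography}
\end{document}
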